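\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\net}{\mathrm{net}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\dlow}{\underline{d(\theta,\kappa)}}
\newcommand{\dstat}{\underline{d_{\mathrm{stat}}({}^S\kappa)}}

\title[The Galvin-Hajnal theorem for cardinal characteristics]
{A short proof of the Galvin-Hajnal theorem for generalized cardinal characteristics}
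\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{singular cardinals, cardinal characteristics, canonical functions, covering,
Galvin-Hajnal theorem}
\subjclass[2010]{03E04, 03E05, 03E17}

\begin{document}

\begin{abstract}
  We give a short proof of Lambie-Hanson's Galvin-Hajnal theorem for the meeting,
  density, reaping and dominating numbers. The proof uses nothing deeper than Fodor's
  lemma, and it removes the density of the nonstationary ideal from the bounds.
\end{abstract}

\maketitle

\section{Introduction}

At a singular cardinal of uncountable cofinality, the continuum function is constrained
by its values at smaller cardinals. This was discovered by Silver.

\begin{theorem}[Silver \cite{silver}]
  Let $\kappa$ be singular of uncountable cofinality and let $\eta < \cf(\kappa)$. If
  $2^\mu \leq \mu^{+\eta}$ for stationarily many cardinals $\mu < \kappa$, then
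  $2^\kappa \leq \kappa^{+\eta}$.
\end{theorem}

Baumgartner and Prikry \cite{bp} found an elementary proof. Galvin and Hajnal \cite{gh}
allowed the exponent $\eta$ to vary with $\mu$, the exponent in the conclusion then being
the rank of the resulting function modulo the club filter. Similar theorems hold for
invariants finer than $2^\kappa$: Shelah proved one for pseudopowers \cite{shelah}, and
Kojman proved one for density numbers \cite{kojman}. Building on Kojman's work,
Lambie-Hanson \cite{lh} treated the meeting, density, reaping and dominating numbers
together; his introduction gives further history. His theorem is most easily summarized
by the following consequence, whose terms are defined in Sections
\ref{canonical_section}, \ref{density_section} and \ref{instance_section}.

\begin{maincor}[Lambie-Hanson \cite{lh}]
  Let $\omega < \theta = \cf(\kappa) < \kappa$, and let $\kappa$ be the limit of the
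  increasing, continuous sequence of cardinals $\langle \kappa_i \mid i < \theta \rangle$.
  Let $\mf{cc}(\mu)$ stand for one of $m(\cf(\mu),\mu)$, $d(\cf(\mu),\mu)$, $\mf r_\mu$,
  $\mf d_\mu$. Assume that
  \begin{itemize}
    \item the canonical function $\varphi_\beta$ on $\theta$ exists;
    \item $\mf{cc}(\kappa_i) \leq \kappa_i^{+\varphi_\beta(i)}$ for all $i$ in a
    stationary set $S \subseteq \theta$;
    \item $\mu^\theta \leq \kappa^{+\beta}$ whenever $\mu < \kappa$.
  \end{itemize}
  Then $\mf{cc}(\kappa) \leq \kappa^{+\beta}$.
\end{maincor}

The full theorem of \cite{lh} makes no assumption on $\mu^\theta$, and concludes that
\[
  \mf{cc}(\kappa) \leq \kappa^{+\beta} + e + d(\mathrm{NS}_\theta \restriction S).
\]
Here $e$ is an error term that depends on the characteristic, and the last summand is the
density of the nonstationary ideal on $S$. In \cite{lh} that summand is omitted when
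$\beta < \omega$, and is absorbed by $e$ in the case of $\mf d_\kappa$. We prove that
$\mf{cc}(\kappa) \leq \kappa^{+\beta} + e$, with the same $e$, for all $\beta$ and all
four characteristics. This is the Main Theorem, stated at the end of Section
\ref{instance_section}.

The proof in \cite{lh} is an induction on $\beta$, carried out for all stationary sets at
once in an abstract setting of relations and projections. Its successor step quotes two
results of PCF theory from Jech's \cite{jech_variation}: the existence of a scale on some
positive set, and a bound on the length of that scale in terms of the Galvin-Hajnal rank.
We replace both the abstract setting and the quoted results by a direct proof of one
covering statement (Theorem \ref{covering_thm}):
\begin{quote}
  If $|Y_i| \leq \kappa_i^{+\varphi_\beta(i)}$ for $i \in S$, then there are at most
  $\kappa^{+\beta}$ sets of size less than $\kappa$ such that every function in
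  $\prod_{i \in T} Y_i$, for every stationary $T \subseteq S$, maps a stationary set into
  one of them.
\end{quote}
Because this statement speaks of all $T$ at once, its limit step is a plain union. At a
successor step, the inductive hypothesis supplies the small set that in PCF theory one
would extract from a least upper bound of a long increasing sequence. So there is no need
to construct such bounds, or scales, or to use the rank. Each characteristic is then
handled by a short argument with no induction.

Several ingredients are borrowed. The pattern of the induction goes back to \cite{bp, gh}
and is also that of \cite{kojman, lh}. The ways of assembling objects at $\kappa$ from
objects at the $\kappa_i$ in Section \ref{instance_section} are adapted from the base
case in \cite[\S 5]{lh}. The two cases in the proof of Lemma \ref{step_lemma} adapt two
arguments of Shelah \cite{shelah}: the proof that $\prod \mf a / J_{<\lambda}$ is
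$\lambda$-directed, and the ``silly square'' device of dominating suprema along initial
segments of many cofinal sets at once (see \cite{am, bm} for accounts of PCF theory).
Golshani \cite[Lemmas 2.2--2.4]{golshani} has recently used a similar device, together
with a minimal upper bound, in a direct proof of a case of Shelah's representation
theorem. Covering theorems are usually derived from PCF theory, as in \cite{shelah} and
in Eisworth's recent \cite{eisworth}, and we do not claim that Theorem \ref{covering_thm}
is beyond those methods. Our contribution is to isolate this statement and to show that
it sustains its own induction.

Sections \ref{canonical_section} and \ref{density_section} contain definitions and
their immediate consequences. Section \ref{covering_section} proves the covering theorem,
Section \ref{instance_section} deduces the Main Theorem, and Section
\ref{question_section} poses a question.

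\subsection{Notation and conventions}
For basic facts on clubs and stationary sets, see \cite{jech}. Throughout,
$\omega < \theta = \cf(\kappa) < \kappa$, the sequence of cardinals
$\langle \kappa_i \mid i < \theta \rangle$ is increasing and continuous with limit
$\kappa$, and $S \subseteq \theta$ is stationary. Removing a nonstationary set from $S$
affects none of our bounds, so we assume that every $i \in S$ is a nonzero limit ordinal
with $\kappa_i > \theta$.

``Almost all'' means ``all but nonstationarily many.'' For stationary
$T \subseteq \theta$, we write $f <_T g$ if $f(i) < g(i)$ for almost all $i \in T$, and
likewise $f \leq_T g$. For an ideal $J$ on $S$, we write $f <_J g$ if
$\{i \in S \mid g(i) \leq f(i)\} \in J$. The function $i \mapsto f(i)+1$ is denoted by
$f+1$. We use Fodor's lemma in the following form: if $T \subseteq S$ is stationary and
$g(i) < \kappa_i$ for all $i \in T$, then there is $j < \theta$ such that
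$g(i) < \kappa_j$ for stationarily many $i \in T$.

\section{Canonical functions} \label{canonical_section}

The \emph{canonical functions} $\varphi_\beta : \theta \rightarrow \On$, written
$\varphi^\theta_\beta$ in \cite{lh}, are defined recursively for as long as possible by
two requirements. First, $\varphi_\beta$ is a $<_\theta$-upper bound for
$\{\varphi_\alpha \mid \alpha < \beta\}$. Second, $\varphi_\beta \leq_\theta \psi$ for
every such upper bound $\psi$. This determines $\varphi_\beta$, when it exists, up to a
nonstationary set. We need only the following standard facts.

\begin{proposition} \label{canonical_prop}
  Suppose that $\varphi_\beta$ exists.
  \begin{enumerate}
    \item If $\beta = 0$, then $\varphi_\beta(i) = 0$ for almost all $i$.
    \item If $\beta = \alpha+1$, then $\varphi_\beta \leq_\theta \varphi_\alpha + 1$.
    \item If $T$ is stationary and $\psi <_T \varphi_\beta$, then there is
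    $\alpha < \beta$ such that $\psi(i) \leq \varphi_\alpha(i)$ for stationarily many
    $i \in T$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  In (1) and (2), the functions $0$ and $\varphi_\alpha + 1$, respectively, are upper
  bounds for the earlier canonical functions. If (3) failed, then the function equal to
  $\psi$ on $T$ and to $\varphi_\beta$ elsewhere would be such an upper bound, although
  it lies below $\varphi_\beta$ on a stationary set.
\end{proof}

\section{Meeting and density} \label{density_section}

We next define the cardinals that occur as error terms, in the notation of \cite{lh}.

\begin{definition}
  Let $\sigma$ be an infinite cardinal and let $A$ be a set. A family
  $\mc Y \subseteq [A]^\sigma$ is a \emph{meeting family} in $[A]^\sigma$ if every
  $x \in [A]^\sigma$ satisfies $|x \cap y| = \sigma$ for some $y \in \mc Y$. It is
  \emph{dense} in $[A]^\sigma$ if every $x \in [A]^\sigma$ contains some $y \in \mc Y$.
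  For a cardinal $\mu \geq \sigma$, the least sizes of a meeting family and of a dense
  family in $[\mu]^\sigma$ are $m(\sigma,\mu)$ and $d(\sigma,\mu)$. The \emph{lower
  density} $\dlow$ is defined like $d(\theta,\kappa)$, using only bounded subsets of
  $\kappa$.
\end{definition}

\begin{definition}
  A \emph{stationary function} is a function whose domain is a stationary subset of $S$.
  Given two of them, $h$ is \emph{almost contained} in $g$ if $i \in \dom(g)$ and
  $h(i) = g(i)$ for almost all $i \in \dom(h)$. The \emph{lower stationary density}
  $\dstat$ is the least size of a family of stationary functions into $\kappa$ such that
  every stationary function into $\kappa$ with bounded range almost contains a member of
  the family.
\end{definition}

\begin{remark} \label{small_remark}
  For every set $A$ with $|A| < \kappa$, there are
  \begin{enumerate}
    \item a meeting family $\mc M_A$ in $[A]^\theta$ of size at most
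    $\sum_{j<\theta} m(\theta,\kappa_j)$, where any terms with $\kappa_j < \theta$ are
    ignored;
    \item a dense family $\mc D_A$ in $[A]^\theta$ of size at most $\dlow$;
    \item a family $\mc H_A$ of at most $\dstat$ stationary functions into $A$ such that
    every stationary function into $A$ almost contains one of them.
  \end{enumerate}
  To see this, identify $A$ with a subset of some $\kappa_j \geq \theta$ and take a family
  witnessing $m(\theta,\kappa_j)$, $\dlow$ or $\dstat$. In (1) and (2), intersect its
  members with $A$ and discard the results of size less than $\theta$. In (3), intersect
  its members with $S \times A$ and discard the results with nonstationary domain.
\end{remark}

\section{The covering theorem} \label{covering_section}

\begin{definition}
  A set $A$ \emph{catches} a stationary function $g$ if $g(i) \in A$ for stationarily
  many $i \in \dom(g)$. A \emph{net} for a sequence of sets
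  $\vec Y = \langle Y_i \mid i \in S \rangle$ is a family $\mc A$ of sets, each of size
  less than $\kappa$, such that, for every stationary $T \subseteq S$, every
  $g \in \prod_{i \in T} Y_i$ is caught by a member of $\mc A$. The least size of a net
  for $\vec Y$ is denoted by $\net(\vec Y)$.
\end{definition}

Nets exist because $\theta < \kappa$, and we always take their members to be subsets of
$\bigcup_{i \in S} Y_i$. A function $h : S \rightarrow \On$ is in particular a sequence
of sets, so $\net(h)$ is defined.

\begin{remark} \label{monotone_remark}
  If $|Y_i| \leq |Z_i|$ for almost all $i \in S$, then $\net(\vec Y) \leq \net(\vec Z)$.
  Indeed, fix injections $e_i : Y_i \rightarrow Z_i$ for these $i$, and replace each
  member $A$ of a net for $\vec Z$ by $\bigcup_i e_i^{-1}[A]$, a set of size at most
  $\theta \cdot |A| < \kappa$.
\end{remark}

The main work is in the following lemma.

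\begin{lemma} \label{step_lemma}
  Suppose that $\lambda \geq \kappa$ and $\lambda_i \geq \kappa_i$, for $i \in S$, are
  cardinals. If $\net(\langle \lambda_i \mid i \in S \rangle) \leq \lambda$, then
  $\net(\langle \lambda_i^+ \mid i \in S \rangle) \leq \lambda^+$.
\end{lemma}

\begin{proof}
  Let $P = \prod_{i \in S} \lambda_i^+$. By Remark \ref{monotone_remark},
  $\net(h) \leq \lambda$ for every $h \in P$. Say that $F \subseteq P$ is \emph{bounded
  on} a stationary set $T \subseteq S$ if there is $h \in P$ with $f <_T h$ for all
  $f \in F$. Let $J$ consist of the sets $B \subseteq S$ for which some
  $F_B \subseteq P$ of size at most $\lambda^+$ is bounded on no stationary subset of
  $B$. Then $J$ contains all nonstationary subsets of $S$, and it is an ideal, since
  $F_B \cup F_{B'}$ is a witness for every subset of $B \cup B'$.

  Suppose that $S \in J$. If $T \subseteq S$ is stationary and
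  $g \in \prod_{i \in T} \lambda_i^+$, then $g$, extended by zeros, does not bound $F_S$
  on $T$. So some $f \in F_S$ satisfies $g(i) < f(i)+1$ for stationarily many $i \in T$.
  Choosing a net of size at most $\lambda$ for each $f+1$ with $f \in F_S$ and taking the
  union, we obtain the required net.

  We therefore assume that $S \notin J$ and seek a contradiction. The definition of $J$
  will be used only through the following claim.

  \begin{claim}
    Suppose that $B \subseteq S$ is not in $J$ and that $F \subseteq P$ has size at most
    $\lambda^+$. Then there are a stationary $T \subseteq B$ and $h \in P$ such that, for
    all $f, f' \in F$, we have $f <_T h$, and $f <_J f'$ implies $f <_T f'$.
  \end{claim}

  To prove the Claim, consider the sets $E = \{i \in S \mid f'(i) \leq f(i)\} \in J$,
  where $f <_J f'$ are in $F$. The union of $F$ and all the corresponding $F_E$ has size
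  at most $\lambda^+$. As $B \notin J$, it is bounded by some $h \in P$ on a stationary
  $T \subseteq B$. By the choice of $F_E$, each $T \cap E$ is nonstationary. This proves
  the Claim.

  For $G \subseteq P$ with $|G| < \kappa$, define $s(G) \in P$ by letting
  $s(G)(i) = \sup\{f(i) \mid f \in G\}$ if $|G| \leq \kappa_i$, and $s(G)(i) = 0$
  otherwise. The first clause applies to all large $i \in S$, and to every $i \in S$ if
  $|G| \leq \theta$. In particular, $s(G)+1$ is a $<_J$-upper bound for $G$. Since $J$ is
  proper, $P$ itself has no $<_J$-upper bound in $P$. Let $\rho$ be the least size of a
  $<_J$-unbounded subset of $P$; we have just seen that $\rho \geq \kappa$.

  \smallskip
  \textbf{Case 1: $\rho \leq \lambda^+$.}
  Enumerate an unbounded set as $\{u_\xi \mid \xi < \rho\}$, and recursively let
  $f_\xi \in P$ be a $<_J$-upper bound for $\{u_\xi\} \cup \{f_\eta \mid \eta < \xi\}$.
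  Then $\langle f_\xi \mid \xi < \rho \rangle$ is $<_J$-increasing and unbounded. So is
  each of its cofinal subsequences, whence $\cf(\rho) \geq \kappa > \theta^+$.

  We choose $h_\zeta \in P$ by recursion on $\zeta < \theta^+$. Let
  $g_\zeta = s(\{h_\varepsilon \mid \varepsilon < \zeta\})$. By unboundedness, there is
  $\xi_\zeta < \rho$ such that
  \[
    B_\zeta = \{i \in S \mid g_\zeta(i) \leq f_{\xi_\zeta}(i)\} \notin J.
  \]
  Apply the Claim to $B_\zeta$ and $\{f_\xi \mid \xi < \rho\}$ to obtain $T_\zeta$ and
  $h_\zeta$.

  Now fix $\xi < \rho$ above every $\xi_\zeta$. For each $\zeta$, almost all
  $i \in T_\zeta$ satisfy
  \[
    g_\zeta(i) \leq f_{\xi_\zeta}(i) < f_\xi(i) < h_\zeta(i);
  \]
  pick one such $i$. As $|S| = \theta$, the same $i$ is picked for some
  $\varepsilon < \zeta < \theta^+$. But then
  $f_\xi(i) < h_\varepsilon(i) \leq g_\zeta(i) < f_\xi(i)$, a contradiction.

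  \smallskip
  \textbf{Case 2: $\rho > \lambda^+$.}
  For each limit ordinal $\delta < \lambda^+$ of cofinality less than $\kappa$, fix a
  cofinal set $c_\delta \subseteq \delta$ of size $\cf(\delta)$. By recursion on
  $\xi < \lambda^+$, choose $f_\xi \in P$ that is $<_J$-above $f_\eta$ for every
  $\eta < \xi$ and $<_J$-above
  \[
    g_{\delta,\xi} = s(\{f_\eta \mid \eta \in c_\delta \cap \xi\})
  \]
  for every such $\delta$. This is possible, as at most $\lambda^+$ functions have to be
  bounded. Apply the Claim to $S$ and the set of all the $f_\xi$ and $g_{\delta,\xi}$ to
  obtain $T$ and $h$.

  We have $f_\xi <_T h$ for all $\xi$, and $\net(h) \leq \lambda$. Hence a single set of
  ordinals $A$ with $|A| < \kappa$ catches $f_\xi \restriction T$ for all $\xi$ in an
  unbounded set $X \subseteq \lambda^+$. Let $\mu = (|A| + \theta)^+ < \kappa$, and let
  $\delta < \lambda^+$ be the supremum of the first $\mu$ elements of $X$. Since
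  $\cf(\delta) = \mu > |S \times A|$, we can take $\xi \in X \cap \delta$ so large that,
  for all $(i,a) \in S \times A$,
  \begin{equation} \label{reflect_eq}
    \text{if $a < f_\eta(i)$ for some $\eta \in c_\delta$, then $a < f_\eta(i)$ for some
    $\eta \in c_\delta \cap \xi$.}
  \end{equation}
  Fix $\eta \in c_\delta$ above $\xi$. Then $g_{\delta,\xi} <_T f_\xi <_T f_\eta$, and
  $A$ catches $f_\xi \restriction T$. So there is $i \in T$ such that
  $\kappa_i \geq \mu$, the ordinal $a = f_\xi(i)$ is in $A$, and
  \[
    g_{\delta,\xi}(i) < a < f_\eta(i).
  \]
  By \eqref{reflect_eq}, the second inequality gives $a < g_{\delta,\xi}(i)$, which
  contradicts the first.
\end{proof}

\begin{theorem} \label{covering_thm}
  Suppose that $\varphi_\beta$ exists and $|Y_i| \leq \kappa_i^{+\varphi_\beta(i)}$ for
  all $i \in S$. Then $\net(\langle Y_i \mid i \in S \rangle) \leq \kappa^{+\beta}$.
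\end{theorem}

\begin{proof}
  We argue by induction on $\beta$, using Remark \ref{monotone_remark} freely; in
  particular, we may take $Y_i = \kappa_i^{+\varphi_\beta(i)}$. If $\beta = 0$, then
  $\{\kappa_j \mid j < \theta\}$ is a net, by Proposition \ref{canonical_prop}(1) and
  Fodor's lemma. If $\beta = \alpha + 1$, use Proposition \ref{canonical_prop}(2) and
  apply Lemma \ref{step_lemma} with $\lambda = \kappa^{+\alpha}$ and
  $\lambda_i = \kappa_i^{+\varphi_\alpha(i)}$.

  If $\beta$ is a limit ordinal, let $\mc A_\alpha$ be the net obtained at stage
  $\alpha < \beta$. The union of these nets has size at most
  $|\beta| \cdot \kappa^{+\beta} = \kappa^{+\beta}$, and we check that it is a net for
  $\vec Y$. Let $T \subseteq S$ be stationary and $g \in \prod_{i \in T} Y_i$. Define
  $\psi : T \rightarrow \On$ by $\kappa_i^{+\psi(i)} = \max\{|g(i)|, \kappa_i\}$. Since
  $\varphi_\beta(i) > 0$ for almost all $i$, we have $\psi <_T \varphi_\beta$. By
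  Proposition \ref{canonical_prop}(3), there is $\alpha < \beta$ such that
  $\psi(i) \leq \varphi_\alpha(i) < \varphi_{\alpha+1}(i)$ for stationarily many
  $i \in T$. For these $i$ we have $g(i) < \kappa_i^{+\varphi_{\alpha+1}(i)}$, so a member
  of $\mc A_{\alpha+1}$ catches $g$.
\end{proof}

\section{The four characteristics} \label{instance_section}

Fix $\beta$ such that $\varphi_\beta$ exists. In each proof below, $Y_i$ is a family
witnessing the hypothesis at $\kappa_i$, and $\mc A$ is a net for
$\langle Y_i \mid i \in S \rangle$ of size at most $\kappa^{+\beta}$, given by Theorem
\ref{covering_thm}. The families $\mc M_A$, $\mc D_A$ and $\mc H_A$ are those of Remark
\ref{small_remark}.

\subsection{Meeting and density numbers}
Every dense family is a meeting family, so $m(\sigma,\mu) \leq d(\sigma,\mu)$. The next
proposition therefore covers both characteristics.

\begin{proposition} \label{meeting_prop}
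  If $m(\cf(\kappa_i),\kappa_i) \leq \kappa_i^{+\varphi_\beta(i)}$ for all $i \in S$, then
  \[
    m(\theta,\kappa) \leq \kappa^{+\beta} + \sum_{j<\theta} m(\theta,\kappa_j)
    \qquad \text{and} \qquad
    d(\theta,\kappa) \leq \kappa^{+\beta} + \dlow.
  \]
\end{proposition}

\begin{proof}
  Let $\mc B = \{\bigcup A \mid A \in \mc A\} \cup \{\kappa_j \mid j < \theta\}$. The
  members of $Y_i$ have size $\cf(\kappa_i) < \theta$, so $\mc B$ consists of subsets of
  $\kappa$ of size less than $\kappa$. It is enough to show that every
  $x \in [\kappa]^\theta$ satisfies $|x \cap B| = \theta$ for some $B \in \mc B$, since
  then $\bigcup_{B \in \mc B} \mc M_B$ is a meeting family and
  $\bigcup_{B \in \mc B} \mc D_B$ is dense in $[\kappa]^\theta$.

  This is clear if $x$ is bounded in $\kappa$. Otherwise,
  $T = \{i \in S \mid \sup(x \cap \kappa_i) = \kappa_i\}$ is stationary. For $i \in T$,
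  apply the meeting property of $Y_i$ to a cofinal subset of $x \cap \kappa_i$ of order
  type $\cf(\kappa_i)$. This gives $g(i) \in Y_i$ such that $x \cap g(i)$ is cofinal in
  $\kappa_i$. If $A \in \mc A$ catches $g$, then $x \cap \bigcup A$ is cofinal in
  $\kappa$, and so has size $\theta$.
\end{proof}

\subsection{The reaping number}
For an infinite cardinal $\mu$, a set $x \subseteq \mu$ \emph{splits} $y \in [\mu]^\mu$ if
both $y \cap x$ and $y \setminus x$ have size $\mu$. The \emph{reaping number}
$\mf r_\mu$ is the least size of a family in $[\mu]^\mu$ whose members are not all split
by any one subset of $\mu$. Subsets of size less than $\mu$ split nothing, so it makes no
difference whether they are allowed here.

\begin{proposition} \label{reaping_prop}
  If $\mf r_{\kappa_i} \leq \kappa_i^{+\varphi_\beta(i)}$ for all $i \in S$, then
  $\mf r_\kappa \leq \kappa^{+\beta} + \dlow$.
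\end{proposition}

\begin{proof}
  We show that no $x \subseteq \kappa$ splits every member of
  \[
    \mc Y = \Big\{\bigcup w \;\Big|\; A \in \mc A, \ w \in \mc D_A\Big\}
    \cap [\kappa]^\kappa.
  \]
  For $i \in S$, choose $g(i) \in Y_i$ that is not split by $x \cap \kappa_i$. By Fodor's
  lemma, there are $x' \in \{x, \kappa \setminus x\}$, $j < \theta$ and a stationary
  $T \subseteq S$ such that $|g(i) \cap x'| < \kappa_j$ for all $i \in T$. Let
  $A \in \mc A$ catch $g \restriction T$. Since $|g(i)| = \kappa_i$, the function $g$ is
  injective, so $A \cap g[T]$ has size $\theta$ and contains some $w \in \mc D_A$. Put
  $y = \bigcup w$. As $g(i) \in w$ for unboundedly many $i$, we have $|y| = \kappa$ and
  $y \in \mc Y$. But $|y \cap x'| \leq \theta \cdot \kappa_j < \kappa$, so $x$ does not
  split $y$.
\end{proof}

\subsection{The dominating number}
For $x, y \in {}^\mu\mu$, write $x <^* y$ if $y(\eta) \leq x(\eta)$ for fewer than $\mu$
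ordinals $\eta$. The \emph{dominating number} $\mf d_\mu$ is the least size of a family
$\mc Y \subseteq {}^\mu\mu$ such that each $x \in {}^\mu\mu$ satisfies $x <^* y$ for some
$y \in \mc Y$.

\begin{proposition} \label{dominating_prop}
  If $\mf d_{\kappa_i} \leq \kappa_i^{+\varphi_\beta(i)}$ for all $i \in S$, then
  $\mf d_\kappa \leq \kappa^{+\beta} + \dstat$.
\end{proposition}

\begin{proof}
  For $h \in \bigcup_{A \in \mc A} \mc H_A$ and $\eta < \kappa$, let $y_h(\eta)$ be the
  least $\gamma < \kappa$ such that $h(i)(\eta)$ is defined and less than $\gamma$ for
  stationarily many $i \in \dom(h)$. If there is no such $\gamma$, let $y_h(\eta) = 0$. We
  show that every $x \in {}^\kappa\kappa$ satisfies $x <^* y_h$ for some $h$.

  For $i \in S$, define $x_i \in {}^{\kappa_i}\kappa_i$ by $x_i(\eta) = x(\eta)$ if
  $x(\eta) < \kappa_i$, and $x_i(\eta) = 0$ otherwise. Choose $g(i) \in Y_i$ such that
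  $E_i = \{\eta < \kappa_i \mid g(i)(\eta) \leq x_i(\eta)\}$ has size less than
  $\kappa_i$. By Fodor's lemma, there is a stationary $T \subseteq S$ such that
  $E = \bigcup_{i \in T} E_i$ has size less than $\kappa$. Some $A \in \mc A$ catches
  $g \restriction T$, so some $h \in \mc H_A$ is almost contained in $g \restriction T$.

  Fix $\eta \in \kappa \setminus E$. For almost all $i \in \dom(h)$, we have $i \in T$,
  $h(i) = g(i)$ and $\eta, x(\eta) < \kappa_i$, and hence
  \[
    x(\eta) < h(i)(\eta) < \kappa_i.
  \]
  By the second inequality and Fodor's lemma, there is a $\gamma$ as in the definition of
  $y_h(\eta)$. By the first, every such $\gamma$ exceeds $x(\eta)$. Thus $x <^* y_h$.
\end{proof}

\subsection{The main theorem}
We have now proved the Main Theorem of \cite{lh}, with the bounds given there for
$\beta < \omega$ extended to all $\beta$.

\begin{mainthm}
  Let $\omega < \theta = \cf(\kappa) < \kappa$, and let $\kappa$ be the limit of the
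  increasing, continuous sequence of cardinals $\langle \kappa_i \mid i < \theta \rangle$.
  Let $\mf{cc}(\mu)$ stand for one of $m(\cf(\mu),\mu)$, $d(\cf(\mu),\mu)$, $\mf r_\mu$,
  $\mf d_\mu$. Assume that the canonical function $\varphi_\beta$ on $\theta$ exists, and
  that $\mf{cc}(\kappa_i) \leq \kappa_i^{+\varphi_\beta(i)}$ for all $i$ in a stationary
  set $S \subseteq \theta$. Then $\mf{cc}(\kappa) \leq \kappa^{+\beta} + e$, where
  \begin{enumerate}
    \item $e = \sum_{j<\theta} m(\theta,\kappa_j)$ for the meeting number;
    \item $e = \dlow$ for the density number and the reaping number;
    \item $e = \dstat$ for the dominating number.
  \end{enumerate}
\end{mainthm}

\begin{proof}
  Combine Propositions \ref{meeting_prop}, \ref{reaping_prop} and \ref{dominating_prop}.
\end{proof}

In each case $e \leq \sum_{\mu < \kappa} \mu^\theta$, which gives the Main Corollary.

\section{An open question} \label{question_section}

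Lemma \ref{step_lemma} makes no reference to canonical functions, but the limit step of
Theorem \ref{covering_thm} depends on them. Our argument therefore leaves the following
question unanswered. Here $\|\varphi\|_S$ is the Galvin-Hajnal rank of $\varphi$, that
is, its rank in the well-founded relation $<_S$.

\begin{question}
  Let $\varphi : S \rightarrow \On$ be arbitrary. Must there be a family of at most
  $\kappa^{+\|\varphi\|_S}$ sets of size less than $\kappa$ such that every
  $g \in \prod_{i \in S} \kappa_i^{+\varphi(i)}$ is caught by one of them?
\end{question}

\end{document}
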